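\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\EE}{{\cal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Unitary decay of quantum D-branes\\[4pt] in critical string theory}

\vspace{30pt}
{\bf Abstract}
\end{center}

We study the decay of an unstable D-brane whose tachyon is in a quantum
state, in the critical bosonic and type II theories at weak coupling. We
show that the leading quantum boundary action is conformal to all orders
in $\alpha'$, and we compute its disk amplitude and the emission
amplitudes in closed form. We then construct the complete final state,
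treating the closed strings as free fields sourced by the disk. Energy
conservation and the field equation fix this state up to normalization.
We prove that the resulting map from open to closed string states
preserves inner products up to terms smaller than any power of $g_s$. No
cut-off is needed and the radiated energy equals the energy of the brane.
It is shared among about $\log(1/g_s)$ strings according to the
Poisson--Dirichlet law.

\newpage

\subsection*{Introduction}

An unstable D-brane is a state of finite energy $M\propto 1/g_s$. If it
disappears and leaves only closed strings behind, each of its quantum
states should turn into a closed string state with the same norm and the
same energy. The classical rolling tachyon \cite{sen} does not have this
property. Lambert, Liu and Maldacena \cite{llm} found that a decaying
bosonic D0-brane emits a coherent state whose number spectrum behaves as
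\beq\label{dEE}
d\bar N\simeq \frac{dE}{E}
\eeq
at high energy, so that its norm and its energy are infinite. The same
divergence occurs for the superstring \cite{shelton}. In critical string
theory it is usually removed by a cut-off at $E\sim 1/g_s$, imposed by hand
or motivated by a heuristic picture of back-reaction \cite{llm,gir,senrev}.

In two dimensions the problem is solved. The D0-brane is an eigenvalue of
the $c=1$ matrix model \cite{mv,kms}. Klebanov, Maldacena and Seiberg
\cite{kms} recognized the coherent state as a bosonized fermion, and
obtained a finite state by superposing it over decay times with the wave
function of the eigenvalue (see also \cite{aj2d,gk,dbsvy}). Their argument
uses the free fermions, and they remarked that this makes it hard to draw
a lesson for the critical string. Sen has conjectured that in any
dimension the quantum open string theory already contains the closed
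string final state \cite{senoc}.

Ambj\o rn and Janik \cite{aj} took a first step in the critical theory.
They quantized the tachyon as an inverted oscillator and derived a bilocal
boundary action for Gaussian wave packets. They argued that it is
conformal at one loop and that it strongly suppresses open strings at late
times. They left open whether conformal invariance extends to higher
orders, what the disk amplitude is, and whether the emission is damped at
high energy.

We answer these questions first. The damped amplitude turns out to describe
only the mean closed string field, which carries a vanishing fraction of
the energy. We therefore go on to the full final state. Our main result,
eq.\ \rf{main}, is that the map $U$ from tachyon wave functions to closed
string states obeys
\beq
\la U\phi|U\phi'\ra=\la\phi|\phi'\ra+O(g_s^\infty)
\eeq
in 26 and in 10 dimensions. Here $O(g_s^\infty)$ means smaller than any
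power of $g_s$. There is no bosonization formula to appeal to, and its
place is taken by modular invariance. We also find the joint distribution
of the energies of the decay products.

The approximations are the following. As in \cite{aj}, the tachyon is the
only open string mode which is quantized. As in \cite{llm,aj,shelton}, the
closed strings are free and couple linearly to the brane through their
disk one-point functions. All our statements are made within this
framework.

\subsection*{The quantum boundary action}

We set $\alpha'=1$ and treat the bosonic string and the non-BPS branes of
type II together. The tachyon has mass squared $-\om^2$, and its potential
has $b$ sides which lead to the closed string vacuum:
\beq
\om=1,\ \ b=1\quad\mbox{(bosonic)},\qquad
\om=1/\sqrt2,\ \ b=2\quad\mbox{(type II)}.
\eeq
The brane is a D0-brane, or a D$p$-brane wrapped on a rectangular torus
with radii $R_i<1/\om$. The constant mode is then the only unstable one. We
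assume that $d\geq4$ space directions are non-compact, so that $d=25-p$ or
$9-p$.

The solution $T=\lambda\cosh\om t$ has energy $M\cos^2\pi\lambda$
\cite{sen}. This fixes the quadratic Lagrangian to be
$\frac m2(\dot T^2+\om^2T^2)-M$ with $m=2\pi^2M/\om^2$. In terms of
$q=\sqrt m\,T$ and its momentum $P$,
\beq
H=M+\tfrac12(P^2-\om^2q^2).
\eeq
By weak coupling we mean $M\to\infty$ with a fixed wave function $\psi(q)$,
which may be any Schwartz function. It is convenient to use the chiral
variables familiar from the matrix model \cite{akk}:
\beq\label{uv}
\hat T(t)=\frac{\hat u\,e^{\om t}+\hat v\,e^{-\om t}}{2\pi},\qquad
\hat u=\frac{\om q+P}{\sqrt{2M}},\qquad
\hat v=\frac{\om q-P}{\sqrt{2M}},\qquad
[\hat u,\hat v]=-\frac{i\om}{M}.
\eeq

On a Euclidean world-sheet the boundary weight is $e^{-\int dt\,JT}$, with
$J(t)=\int_Bd\tau\,\delta(t-X^0(\tau))$. The prescription of \cite{aj} is
to replace it by the expectation value of the time-ordered exponential.
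The commutator
$[\hat T(t),\hat T(t')]=-\frac{i}{m\om}\sinh\om(t-t')$ is a number, so
Wick's theorem converts time ordering into Weyl ordering. As a power
series in $J$,
\beq\label{wigner}
\la\psi|{\cal T}e^{-\int dt\,J\hat T}|\psi\ra
=e^{-\Theta}\int du\,dv\;W(u,v)\,e^{-uV_+-vV_-},
\eeq
where $W$ is the Wigner function of $\psi$ and
\beq
V_\pm=\int_B\frac{d\tau}{2\pi}\,e^{\pm\om X^0},\qquad
\Theta=\frac{i}{4m\om}\int_B\!\int_Bd\tau d\tau'\,
\sinh\om|X^0(\tau)-X^0(\tau')|.
\eeq
For a Gaussian $\psi$, with $m=1$ and $J\to-iJ$, this is the bilocal action
of \cite{aj}. The superstring vertex operator is also linear in $T$, so the
same steps apply with the supersymmetric form of $J$.

\subsection*{Conformal invariance}

For fixed $u$ and $v$ the interaction $uV_++vV_-$ is exactly marginal
\cite{cklm,pt,rs,sen}. Its boundary state satisfies
$(L_n-\tilde L_{-n})|B_{u,v}\ra=0$ at each order in $u$ and $v$. These
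conditions are linear, so they survive the average over $W$. Thus the whole
state-dependent factor in \rf{wigner} has full Virasoro invariance, to all
orders in $\alpha'$ and for every $\psi$.

The factor $e^{-\Theta}$ is different. A Weyl rescaling at the point $\tau$
acts on a function of $X^0(\tau)$ in the boundary action as
$\partial_t^2-\om^2$, and
\beq
(\partial_t^2-\om^2)\sinh\om|t-t'|=2\om\,\delta(t-t').
\eeq
In \cite{aj} this term is cancelled by the short-distance divergence of
$\la X^0(\tau)X^0(\tau')\ra$. That divergence is present only at
$\tau=\tau'$. A closed boundary passes through each time at least twice, so
a term $m^{-1}\delta(X^0(\tau)-X^0(\tau'))$ remains at separated points,
where no local counterterm can remove it.

This term is absent at leading order in $g_s$. By \rf{uv}, $u$ and $v$ are
of order $M^{-1/2}$, so the brane decays at $t\simeq(\log M)/2\om$. Let us
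shift $X^0$ by this amount. Then $uV_+$ is of order one, while $vV_-$ is
of order $1/M$. The shift does not change $\Theta$, which is also of order
$1/M$. These two terms are of the order of the annulus, which was
neglected from the start. Dropping them, we can integrate over $v$:
\beq\label{lead}
e^{-S_b}=\int du\,|\psi(u)|^2\,e^{-uV_+},
\eeq
where $\psi(u)$ is the wave function in the $u$ representation. The leading
quantum boundary action is an average over half-branes, and it is exactly
conformal.

For the packet $\psi(q)\propto e^{-a(q-q_0)^2/2}$, the variances of $q$ and
$P$ are $1/2a$ and $a/2$. Hence $\xi=ue^{\om t_*}$ has the distribution
$\pi^{-1/2}e^{-(\xi-\xi_0)^2}$, with
\beq
t_*=\frac1{2\om}\log\frac{2aM}{\om^2+a^2},\qquad
\xi_0=\om q_0\sqrt{\frac{a}{\om^2+a^2}}.
\eeq
In this case \rf{lead} is the bilocal action $S_b=\xi_0V-\frac14V^2$, where
$V=e^{-\om t_*}V_+$.

\subsection*{The quantum decay rate}

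The disk amplitudes of the half-brane are \cite{lnt,llm,shelton}
\beq\label{rhocl}
\rho=\frac1{1+ue^t}\ \ \mbox{(bosonic)},\qquad
\rho_{NS}=\frac1{1+u^2e^{2\om t}},\qquad
\rho_R=\frac{ue^{\om t}}{1+u^2e^{2\om t}}.
\eeq
The bosonic solution with $u<0$ rolls to the unbounded side and is singular
at a finite time. The sign of $\hat u$ commutes with $H$, so we can
consistently project bosonic states onto $u>0$, and we do so from now on.
No projection is needed in type II.

The quantum amplitude is the average of \rf{rhocl} with $|\psi(u)|^2$. Put
$x=e^{-\om(t-t_*)}$. For the Gaussian packet in type II,
\beq\label{rhoII}
\rho_{NS}^{quan}=\frac{x^2}{\sqrt\pi}\int_{-\infty}^\infty
\frac{e^{-(\xi-\xi_0)^2}d\xi}{x^2+\xi^2}
=\sqrt\pi\,x\;{\rm Re}\left[e^{(x+i\xi_0)^2}{\rm erfc}(x+i\xi_0)\right].
\eeq
For the bosonic packet centred on the top of the potential,
\beq\label{rhobos}
\rho^{quan}=\frac{2x}{\sqrt\pi}\int_0^\infty\frac{e^{-\xi^2}d\xi}{x+\xi}
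=\frac{x\,e^{-x^2}}{\sqrt\pi}\left[\pi\,{\rm erfi}(x)-{\rm Ei}(x^2)\right].
\eeq
These functions resum the expansion in $e^{\om t}$, whose coefficients are
moments of a Gaussian and whose radius of convergence is zero. At late
times they fall as $e^{-\om t}$ and $te^{-t}$ respectively. This is {\em
slower} than the classical fall-off, because the packet has a tail which
stays near the top. The doubly exponential suppression found in \cite{aj}
for a fixed world-sheet does not carry over to the disk
amplitude.\footnote{This does not depend on our choice of signature. With
the weight $e^{i\int T}$ of \cite{aj}, the same disk correlators and no
projection, one gets
$\la(1-i\xi/x)^{-1}\ra=\sqrt\pi\,x\,e^{(x-i\xi_0)^2}{\rm erfc}(x-i\xi_0)$,
which falls as $e^{-t}$.}

To describe the emission we write $u=\sg e^{-\om t_0}$, where $\sg=\pm$ is
the side and $t_0$ is the decay time. We define
\beq\label{chi}
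\chi_\sg(t_0)=\sqrt{\om|u|}\,\psi(u),\qquad
\phi_\sg(\EE)=\int\frac{dt_0}{\sqrt{2\pi}}\,e^{i(\EE-M)t_0}\chi_\sg(t_0).
\eeq
Both transformations are unitary. Since $H=M-i\om(u\partial_u+\frac12)$
acts on $\chi_\sg$ as $M+i\partial_{t_0}$, the function $\phi_\sg(\EE)$ is
the wave function in the energy basis. If $\psi$ is a Schwartz function, so
are $\chi_\sg$ and $\phi_\sg$. Changing $M$ only translates $\chi_\sg$. Thus
$\phi_\sg$ is a fixed Schwartz function of $\EE-M$ times the phase
$e^{i(\EE-M)(\log M)/2\om}$, which is the same for all states.

Let $s$ label the physical one-string states, with energies $E_s$. Sums
over $s$ include the integral over momenta. As usual we omit the tachyons
of the closed bosonic string. The classical emission amplitude is
proportional to the Fourier transform of \rf{rhocl} \cite{llm,shelton}. For
canonically normalized modes it has the form
\beq\label{alpha}
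\alpha_s\,\sg^{F_s}e^{iE_st_0},
\eeq
where $F_s=1$ for R-R states and $F_s=0$ otherwise. The coefficient
$\alpha_s$ does not depend on $g_s$, and its size will be given below. The
quantum amplitude is therefore
\beq\label{Aq}
\alpha_s^{quan}=\alpha_s\sum_\sg\sg^{F_s}\Phi_\sg(E_s),\qquad
\Phi_\sg(E)=\int dt_0\,|\chi_\sg(t_0)|^2e^{iEt_0}.
\eeq
For every Schwartz state the form factor $\Phi_\sg$ falls faster than any
power of $E$. For the Gaussian packet it is a parabolic cylinder function:
\begin{align}
\Phi_\sg(E)&=\frac{e^{iEt_*}}{\sqrt\pi}\int_0^\infty d\xi\,
\xi^{-iE/\om}e^{-(\xi-\sg\xi_0)^2}\nonumber\\
&=\frac{e^{iEt_*-\xi_0^2/2}}{\sqrt\pi}\,2^{-j/2}\,\Gamma(j)\,
D_{-j}(-\sqrt2\,\sg\xi_0),\qquad j=1-\frac{iE}\om.
\end{align}
In the bosonic case one keeps $\sg=+$ and divides by $\Phi_+(0)$. Rotating
$\xi\to e^{-i\vartheta}\xi$ shows that
$|\Phi_\sg|\le C_\vartheta e^{-\vartheta E/\om}$ for any $\vartheta<\pi/4$.
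For $\xi_0=0$ the R-R amplitudes vanish and the others obey
\beq
|\alpha^{quan}_s|^2=\frac{|\alpha_s|^2}{\cosh(\pi E_s/2\om)}.
\eeq
This is the damping expected in \cite{aj}. The combination $\Phi_++\Phi_-$
has the same form as the factor found in two dimensions in \cite{aj2d}.

In view of \rf{dEE}, the energy $\sum_sE_s|\alpha_s^{quan}|^2$ is finite.
However, it is of order one, whereas the brane had energy $M$. To find the
rest we need the final state itself.

\subsection*{The closed string final state}

When $\sg$ and $t_0$ are operators, so is the amplitude \rf{alpha}. By
\rf{chi} it acts as
\beq\label{alphahat}
(\hat\alpha_s\phi)_\sg(\EE)=\alpha_s\,\sg^{F_s}\phi_\sg(\EE+E_s).
\eeq
It lowers the energy of the brane by exactly $E_s$. We use the same
$\alpha_s$ at all energies. This agrees with the classical result that the
outgoing radiation of the solution $\lambda\cosh\om t$, with the
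Hartle--Hawking contour, depends on $\lambda$ only through a time delay
\cite{llm,shelton}.

We look for a linear map $U$ from Schwartz functions $\phi$ to the closed
string Fock space, such that
\beq\label{axioms}
H_c\,U=U\,H,\qquad\qquad a_s\,U=U\,\hat\alpha_s.
\eeq
Here $a_s$ are the outgoing annihilation operators and
$H_c=\sum_sE_sa_s^\dagger a_s$. That $U$ takes values in this Fock space
expresses complete decay. The first condition is energy conservation. The
second is the solution $a_s^{out}=a_s^{in}+\hat\alpha_s$ of the linear
field equation, applied to a state with no incoming closed strings.

These conditions determine $U$. Consider the vacuum amplitude
$\ell(\phi)=\la0|U\phi\ra$. The first condition gives $\ell(\EE\phi)=0$.
Any Schwartz function which vanishes at $\EE=0$ is $\EE$ times a Schwartz
function, so $\ell(\phi)=\sum_\sg c_\sg\phi_\sg(0)$ for some constants
$c_\sg$. The second condition then gives all the other amplitudes:
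\beq\label{amps}
\la0|a_{s_1}\cdots a_{s_n}|U\phi\ra=\alpha_{s_1}\cdots\alpha_{s_n}
\sum_\sg c_\sg\,\sg^{F_{s_1}+\dots+F_{s_n}}\,
\phi_\sg(E_{s_1}+\dots+E_{s_n}).
\eeq
Conversely, \rf{amps} satisfies both conditions. We shall see that it
defines a normalizable state. It can also be written as
\beq
U\phi=\sum_\sg c_\sg\int\frac{dt_0}{\sqrt{2\pi}}\,e^{-iMt_0}\chi_\sg(t_0)\,
\exp\Big(\sum_s\alpha_s\sg^{F_s}e^{iE_st_0}a_s^\dagger\Big)|0\ra,
\eeq
which is the form of the state obtained in \cite{kms} by bosonization.

Nothing in \rf{axioms} refers to the norm, and only the constants $c_\sg$
are still free. Unitarity is therefore a real test. Define the classical
spectrum
\beq
\nu(E)=\sum_s|\alpha_s|^2\,\delta(E-E_s),
\eeq
and let $\tilde\nu$ be the same sum with a factor $(-1)^{F_s}$. Squaring
\rf{amps}, dividing by $n!$ and summing over $n$, we get
\beq\label{norm}
\la U\phi|U\phi'\ra=\sum_{\sg,\sg'}\bar c_\sg c_{\sg'}\int d\EE\;
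Z_{\sg\sg'}(\EE)\,\bar\phi_\sg(\EE)\,\phi'_{\sg'}(\EE).
\eeq
The diagonal kernel is the convolution exponential
\beq
Z_{\sg\sg}=Z=\exp_*\nu\equiv\delta+\nu+\tfrac1{2!}\,\nu*\nu+\dots,
\eeq
and the off-diagonal one is $\tilde Z=\exp_*\tilde\nu$. Unitarity requires
that $Z$ be constant and that $\tilde Z$ vanish at the energy of the brane.

\subsection*{The spectrum at high energy}

We need more than the leading behaviour \rf{dEE}. The input from the
classical theory is the following (\cite{llm}, section 2.5, and
\cite{shelton}, section 4). The outgoing radiation is that of a half-array
of D-instantons, wrapped on the torus if $p>0$. They sit at the poles of
\rf{rhocl}, at the Euclidean distances $(2n+1)\pi\om$ from the real time
axis, $n\ge0$. In type II they are alternately instantons and
anti-instantons. Each pole has the strength of one instanton, since its
action is $2\pi\om M$. Summing over the array gives
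\beq\label{nug}
\begin{array}{ll}
\displaystyle \nu=\frac{g(E)}{4\sinh^2\pi E}&\mbox{(bosonic)},\\[12pt]
\displaystyle \nu=\frac{g(E)}{4\sinh^2\pi\om E}+\frac{g(E)}{4\cosh^2\pi\om E},
\qquad \tilde\nu=\frac{g(E)}{\sinh^22\pi\om E}\qquad&\mbox{(type II)}.
\end{array}
\eeq
Here $g$ is the spectral density of a single instanton. In type II it
refers to one sector, and it is the same for NS-NS and R-R.

The density $g$ is read off from the annulus between two instantons at
distance $y$, with both orientations of the open string:
\beq\label{annulus}
\int_0^\infty dE\,g(E)\,e^{-yE}=\int_0^\infty\frac{d\zeta}{\zeta}\,
e^{-\zeta y^2/4\pi^2}\tilde f(\zeta),\qquad
\tilde f(\zeta)=\tilde f_0(\zeta)\prod_{i=1}^p\sum_{j\in\mathbb Z}
e^{-\zeta j^2/R_i^2}.
\eeq
In the two theories, respectively,
\beq\label{ftilde}
\tilde f_0=e^{\zeta}\prod_{n\ge1}(1-e^{-n\zeta})^{-24},\qquad
\tilde f_0=\tfrac12\,e^{\zeta/2}\prod_{n\ge1}
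\left(\frac{1-e^{-(n-1/2)\zeta}}{1-e^{-n\zeta}}\right)^8.
\eeq
Put $\kappa=(d-3)/2\geq1/2$. The modular transformation to the closed
channel is
\beq\label{modular}
\Big(\frac z{2\pi}\Big)^{\kappa+1}\tilde f\Big(\frac{4\pi^2}z\Big)=f(z)
\equiv f_0(z)\prod_{i=1}^p\frac{R_i}{\sqrt2}\sum_{l\in\mathbb Z}
e^{-zl^2R_i^2/4},
\eeq
with $f_0=e^z\prod_n(1-e^{-nz})^{-24}$ or
$f_0=8\prod_n[(1+e^{-nz})/(1-e^{-nz})]^8$. Thus
$f(z)=\sum_\mu n_\mu e^{-z\mu^2/4}$ is a sum over closed string masses
$\mu$, with weights $n_\mu\ge0$. Eq.\ \rf{annulus} is understood term by
term in this sum. With $E_k=\sqrt{k^2+\mu^2}$, the Schwinger representation
of the propagator is
\beq
\int\frac{d^dk}{2E_k}\,e^{-yE_k}=2^\kappa\int_0^\infty\frac{dz}z
\Big(\frac{2\pi}z\Big)^{\kappa+1}e^{-y^2/z-z\mu^2/4}.
\eeq
Comparing with \rf{annulus} we find
\beq\label{g}
g(E)=2^{-\kappa}\sum_\mu n_\mu\int\frac{d^dk}{2E_k}\,\delta(E-E_k)
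=\frac{2^{-\kappa}\pi^{d/2}}{\Gamma(d/2)}\sum_\mu n_\mu\,(E^2-\mu^2)_+^{d/2-1}.
\eeq
For the bosonic D0-brane the prefactor $2^{-11}$ agrees with the
normalization ${\cal N}_0=\pi^{11/2}(2\pi)^6$ of \cite{llm}, since
$(2\pi{\cal N}_0)^2/(2\pi)^{25}=2^{-11}$.

Without the closed string tachyons, $g=O(E^{d-2})$ at small $E$. Hence
$\nu$ and $\tilde\nu$ are locally bounded for $d\ge4$. At large $E$ these
tachyons change $g$ only by a power of $E$, so we may keep them in the
estimates which follow. Writing \rf{g} as an inverse Laplace transform in
$E^2/4$ gives
\begin{align}
g(E)&=\sqrt\pi\,(2\pi)^{\kappa+1}\int\frac{dz}{2\pi i}\,
z^{-d/2}f(z)\,e^{zE^2/4}\label{inv1}\\
&=\int\frac{dz}{2\pi i}\,\sqrt{\frac\pi z}\;
\tilde f\Big(\frac{4\pi^2}z\Big)\,e^{zE^2/4}.\label{inv2}
\end{align}
The contour is $z=\eps+iy$ with $y$ real and any $\eps>0$. We take $L$
large, $|E-L|\le1$ and $\eps=4\pi\om/L$, so that
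$|e^{zE^2/4}|\le Ce^{\pi\om L}$. We cut the contour at $|y|=y_0$, in the
manner of the circle method.

Consider first $|y|\le y_0$, where we use \rf{inv2}. By \rf{annulus} and
\rf{ftilde},
\beq\label{split}
\tilde f(\zeta)=\frac1b\,e^{\om^2\zeta}+\tilde f_1(\zeta),\qquad
|\tilde f_1(\zeta)|\le Ce^{C/{\rm Re}\,\zeta}\quad({\rm Re}\,\zeta>0).
\eeq
Indeed, $\tilde f_1$ contains no growing exponentials, because $R_i<1/\om$.
It is bounded by the series of absolute values of its terms. That series
decreases with ${\rm Re}\,\zeta$, and for small ${\rm Re}\,\zeta$ it is
estimated using $\prod_n(1-e^{-nt})^{-1}\le e^{\pi^2/6t}$.

On this part of the contour ${\rm Re}(4\pi^2/z)\ge2\pi^2\eps/y_0^2$ once
$\eps\le y_0$. We fix $y_0$, independently of $L$, so small that
$|\tilde f_1|\le Ce^{\pi\om L/2}$ there. Then $\tilde f_1$ contributes
$O(\sqrt L\,e^{3\pi\om L/2})$ to $g$. For the first term of \rf{split} we
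complete the segment to a Hankel contour by adding the half-lines
${\rm Im}\,z=\pm y_0$, ${\rm Re}\,z\le\eps$. This costs $O(e^{\pi\om L})$.
Expanding in powers of $1/z$ then gives
\beq
\frac1b\int_{\rm Hankel}\frac{dz}{2\pi i}\,\sqrt{\frac\pi z}\;
e^{4\pi^2\om^2/z+zE^2/4}=\frac{2\cosh2\pi\om E}{b\,E}.
\eeq

For $|y|>y_0$ we use \rf{inv1}. Since $n_\mu\ge0$, eqs.\ \rf{modular} and
\rf{split} give
\beq
|f(\eps+iy)|\le f(\eps)\le CL^{-\kappa-1}e^{\pi\om L}.
\eeq
We also have $\eps E^2/4-2\pi\om E=\pi\om(E-L)^2/L-\pi\om L$. Finally,
\rf{nug} says that $\nu=b\,g\,e^{-2\pi\om E}(1+O(e^{-2\pi\om E}))$, so the
factors of $b$ cancel. Collecting the pieces,
\beq\label{key}
E\nu(E)=1+\frac EL\,e^{\pi\om(E-L)^2/L}\int_{|y|>y_0}dy\,B_L(y)\,e^{iyE^2/4}
+O(e^{-cL}),
\eeq
where $c>0$, the function $B_L$ does not depend on $E$, and
$|B_L(y)|\le CL^{-\kappa}|y|^{-d/2}$.

The second term of \rf{key} comes from the discreteness of the mass levels.
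It is $O(L^{-\kappa})$, and it oscillates rapidly. If we integrate it
against a smooth function of $E$ supported in $|E-L|\le1$, we can integrate
by parts with $e^{iyE^2/4}=\frac2{iyE}\partial_Ee^{iyE^2/4}$. Each step
gains a factor $1/L$, because the prefactor in \rf{key} has derivatives
bounded uniformly in $L$.

Let us therefore write, for $E>0$,
\beq
\nu=\nu_0+r,\qquad \nu_0(E)=\frac{1-e^{-E}}E,
\eeq
with all three functions zero for $E<0$. We have shown that
\beq\label{ra}
|r(E)|\le C(1+E)^{-1-\kappa},
\eeq
and that for every $K$, every $L\geq 2$ and every smooth $\vp$ supported in
$[-1,1]$,
\beq\label{rb}
\Big|\int dE\,r(E)\,\vp(E-L)\Big|\le C_K\,L^{-K}\,\|\vp\|_{C^K}.
\eeq
On average, the spectrum $dE/E$ has no power corrections at all.

\subsection*{Unitarity}

We can now evaluate \rf{norm}. By \rf{nug} and \rf{key},
$e^{\pi\om E}\tilde\nu(E)$ is integrable. Hence $e^{\pi\om\EE}\tilde Z$ is a
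finite measure, and the off-diagonal terms of \rf{norm} are
$O(M^{-\infty})$. States which roll to opposite sides become orthogonal,
because the NS-NS and R-R contributions cancel in $\tilde\nu$.

The Laplace transform of $\nu_0$ is $\log(1+1/\beta)$. It follows that
$\exp_*\nu_0=\delta+\theta$, where $\theta$ is the step function, and so
\beq
Z=(\delta+\theta)*(\delta+h),\qquad h=\sum_{n\ge1}\frac{r^{*n}}{n!}.
\eeq
In the convolution $r^{*n}(E)$ at least one of the $n$ arguments is not
less than $E/n$. Thus \rf{ra} gives
$|r^{*n}(E)|\le Cn^{2+\kappa}\|r\|_1^{n-1}(1+E)^{-1-\kappa}$. Summing over
$n$,
\beq\label{hbound}
|h(E)|\le C(1+E)^{-1-\kappa},\qquad
1+\int_0^\infty h=\exp\int_0^\infty r\equiv Z_\infty.
\eeq
The constant $Z_\infty$ is finite, positive and independent of $g_s$. For
all real $\EE$ we have the exact formula
\beq\label{Zexact}
Z(\EE)=Z_\infty+\delta(\EE)-\theta(-\EE)+h(\EE)-\int_\EE^\infty h.
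\eeq
In particular $Z$ is bounded for $\EE>0$, so $U\phi$ is normalizable, and
\beq\label{Zpoint}
Z(\EE)=Z_\infty+O(\EE^{-\kappa}).
\eeq
The error is $O(\EE^{-11})$ for the bosonic D0-brane and $O(\EE^{-3})$ for
the type IIB one.

For wave packets the error is much smaller. Let
$\hat r(t)=\int dE\,r(E)e^{iEt}$, which is bounded by \rf{ra}. Choose a
smooth $\vp_0$ supported in $[-1,1]$ with $\sum_j\vp_0(E-j)=1$, and insert
this sum in $\hat r$. By \rf{rb}, the $k$-th derivative of the $j$-th term
is $O(j^{k-K}(1+|t|)^K)$. Taking $K=k+2$, we see that $\hat r$ is smooth
and that each of its derivatives is polynomially bounded. Since $\hat r$ is
bounded, the same holds for $\hat h=e^{\hat r}-1$.

Multiplication by $\hat h$ is therefore a continuous map of Schwartz space
to itself. So for any Schwartz function $\vp$, the function
$h_\vp(L)=\int d\EE\,h(\EE)\vp(\EE-L)$ is again Schwartz. From \rf{Zexact},
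\beq\label{smear}
\int d\EE\,Z(\EE)\,\vp(\EE-M)-Z_\infty\!\int\!\vp
=\vp(-M)-\int_{-\infty}^{-M}\!\vp+h_\vp(M)-\int_M^\infty\! h_\vp.
\eeq
For every $K$ the right hand side is bounded by $M^{-K}$ times a Schwartz
seminorm of $\vp$.

The products $\bar\phi_\sg\phi'_{\sg}$ in \rf{norm} are fixed Schwartz
functions of $\EE-M$, since the common phase cancels. We may thus apply
\rf{smear} to them. Choosing $|c_\sg|^2=1/Z_\infty$, we arrive at our main
result: {\em for any two Schwartz states of the tachyon,}
\beq\label{main}
\la U\phi|U\phi'\ra=\la\phi|\phi'\ra+O(g_s^\infty).
\eeq
With this normalization $U$ is unique up to the phases of $c_\sg$. By
unitarity we mean this isometry onto the image of $U$. Only a small part of
the closed string Fock space can be reached by the decay.

Combining \rf{main} with the first condition in \rf{axioms} gives, for
every $k$,
\beq
\la U\phi|H_c^k|U\phi\ra=\la\phi|H^k|\phi\ra+O(g_s^\infty).
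\eeq
The radiated energy is finite, and it is the whole energy of the brane. The
second condition gives
\beq
\la U\phi|a_s|U\phi\ra=\alpha_s^{quan}+O(g_s^\infty),\qquad
\la U\phi|a_s^\dagger a_s|U\phi\ra=|\alpha_s|^2\,(1+O(g_s^\infty))
\eeq
for a normalized state and fixed $E_s$. Thus the prescription of \cite{aj}
computes the mean field. The occupation numbers are not damped by the form
factor. The mean field is small at high energy only because the phase
$e^{iE_st_0}$ is uncertain.

The result \rf{main} depends on the coefficient in \rf{dEE} being exactly
one. To see this, replace $\nu$ by $z\nu$ with $z>0$ and put
$Z_z=\exp_*(z\nu)$. Inverting the Laplace transform $(1+1/\beta)^z$ gives
$\exp_*(z\nu_0)=\delta+z\,{}_1F_1(1-z;2;-\EE)$, which behaves as
$\EE^{z-1}/\Gamma(z)$ at large $\EE$. The other factor, $\exp_*(zr)$, has
total weight $Z_\infty^z$ and a tail bounded as in \rf{hbound}. Split the
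convolution according to whether this factor carries less or more than
$\EE/2$. The second part is $O(\EE^{z-1-\kappa})$, and dominated
convergence in the first part gives
\beq\label{Zz}
Z_z(\EE)=\frac{Z_\infty^z\,\EE^{z-1}}{\Gamma(z)}\,(1+o(1)).
\eeq
For $z\ne1$ the normalization would have to depend on the energy, which
\rf{axioms} forbids.

\subsection*{The decay products}

Let us fix the side $\sg$ and a large total energy $\EE$. For a wave packet
one averages afterwards with the weight $Z|\phi_\sg|^2/Z_\infty$, which is
concentrated at $\EE=M+O(1)$. For bounded observables which depend only on
the energies of the strings, the interference of the two sides is bounded
by the $\tilde Z$ term and is negligible. By \rf{amps}, the probability
density for finding exactly $n$ strings with energies $E_i$ is
\beq\label{excl}
\frac{\nu(E_1)\cdots\nu(E_n)}{n!\,Z(\EE)}\;\delta\Big(\EE-\sum_iE_i\Big).
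\eeq
For instance, the brane decays into a single closed string with probability
$\nu/Z\simeq1/(Z_\infty M)$, which is of order $g_s$.

The generating function of the multiplicity $N$ is $Z_z/Z$, and its mean is
$(\nu*Z)/Z$. From \rf{Zz}, \rf{Zpoint} and \rf{ra},
\beq
\la z^N\ra\simeq\frac{(Z_\infty\EE)^{z-1}}{\Gamma(z)},\qquad
\bar N=\log(Z_\infty\EE)+\gamma_E+o(1),
\eeq
where $\gamma_E$ is Euler's constant. The decay produces about
$\log(1/g_s)$ strings.

Summing \rf{excl} over the unobserved strings, we find the inclusive
density for $k$ strings:
\beq\label{incl}
\nu(E_1)\cdots\nu(E_k)\,\frac{Z(\EE-E_1-\dots-E_k)}{Z(\EE)}\,dE_1\cdots dE_k.
\eeq
Put $E_i=x_i\EE$ and let $\EE\to\infty$ with all $x_i$ bounded away from
zero. The $\delta$ term in $Z$ then has total weight $O(1/\EE)$. By \rf{ra}
and \rf{Zpoint} the rest converges boundedly to
\beq\label{PD}
\theta(1-x_1-\dots-x_k)\,\frac{dx_1}{x_1}\cdots\frac{dx_k}{x_k}.
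\eeq
For $k=1$ this is the classical spectrum with a sharp cut-off at the energy
of the brane. Here the cut-off and its position are derived.

The expressions \rf{PD} are the correlation functions of the
Poisson--Dirichlet distribution with parameter one, which also describes
the cycles of a large random permutation \cite{abt}. At most $1/x$ strings
can carry a fraction larger than $x$, so the correlation functions
determine the limiting distribution. In particular, inclusion--exclusion is
a finite sum, and for the most energetic string it gives
\beq
{\rm Prob}(E_{max}\le x\EE)\to1+\sum_{k\geq1}\frac{(-1)^k}{k!}\int_{x_i>x}
\theta\Big(1-\sum_ix_i\Big)\prod_{i=1}^k\frac{dx_i}{x_i}.
\eeq
This is Dickman's function evaluated at $1/x$. With probability
$\log2\simeq0.69$ one string carries more than half of the energy. On
average the most energetic string carries the fraction $0.6243\ldots$, the
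Golomb--Dickman constant \cite{sl}. These numbers are the same in the
bosonic and type II theories and do not depend on the wave packet or on the
torus. A convolution of the same type is known from the Hagedorn gas in a
compact space \cite{bv,djt}. There it counts states, whereas \rf{excl}
describes a single pure state.

\subsection*{Discussion}

The aim of \cite{aj} was to carry the quantum description of brane decay
from two dimensions to the critical string. Within the approximations
stated in the introduction, three conclusions can be drawn.

The first is that the leading quantum boundary action is exactly conformal.
It is an average of classical backgrounds over the decay time. The only
anomalous part of the bilocal action is independent of the state and is of
order $g_s$. It should be considered together with the annulus, which we
have not done.

Secondly, the divergence of the classical emission is just what unitarity
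requires. The overlap of two unnormalized coherent states whose decay times
differ by $t$ is the Fourier transform of $Z$,
\beq
e^{\hat r(t)}\left(1+\frac{i}{t+i0}\right).
\eeq
Its only singularity on the real axis is a simple pole, as for a free
chiral fermion. The order of the pole is the coefficient in \rf{dEE}, and
it counts the one complex open string mode which is massless between the
two nearest instantons \cite{llm,gir}. The same fact holds in two
dimensions. It is this fact, together with the estimate \rf{rb}, that
replaces the matrix model. It supports the conjecture of \cite{senoc} in
the critical theory, in the tachyon sector.

Thirdly, the decay is not well described by a classical closed string field
or by a gas of many strings. A few strings, with energies of order $1/g_s$
and large fluctuations, carry almost everything.

Finally we stress what has not been shown. Disk amplitudes with several
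closed strings are formally suppressed by $g_s$, but they need not be small
at energies of order $1/g_s$ \cite{llm}. We have not controlled them. We
have also kept the position of the brane classical and omitted its massive
modes. The error $O(g_s^\infty)$ in \rf{main} therefore says that the
approximation is consistent with unitarity on its own. It is not an
estimate of the corrections in the full string theory, and whether these
modify \rf{PD} remains open.

\end{document}
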